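# A short construction of unordered stable union ultrafilters with prescribed selective projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krautzberger proved under CH that any two non-isomorphic selective ultrafilters are the min and max projections of a stable union ultrafilter that is not ordered. We give a short proof whose only tool, beyond basic facts about ultrafilters, is the Ellis–Numakura lemma. The proof also determines exactly which FU-sets can witness that such an ultrafilter is not ordered.

## 1. Introduction

Let $\mathbb F$ be the set of nonempty finite subsets of $\omega$. Write $x<y$ if $\max x<\min y$. Two disjoint sets $x,y\in\mathbb F$ *mesh* if neither $x<y$ nor $y<x$. A *family* is an infinite set of pairwise disjoint members of $\mathbb F$. It is *ordered* if no two of its members mesh. For a family $T$, let $FU(T)$ be the set of unions of nonempty finite subsets of $T$. Write $T\sqsubseteq^*T'$ if $T\setminus FU(T')$ is finite.

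An ultrafilter $u$ on $\mathbb F$ is a *union ultrafilter* if it has a base of sets $FU(T)$. It is an *ordered-union ultrafilter* if these families $T$ can be taken ordered. A union ultrafilter is *stable* if, whenever $FU(T_n)\in u$ for all $n<\omega$, there is $FU(T)\in u$ with $T\sqsubseteq^*T_n$ for all $n$.

A bijection between families $U$ and $V$ extends to a union-preserving bijection $\varphi:FU(U)\to FU(V)$. If $FU(U)\in u$, then $u$ and $\varphi(u)$ are called *additively isomorphic*.

A nonprincipal ultrafilter on $\omega$ is *selective* if every function on $\omega$ is constant or one-to-one on one of its members. Two ultrafilters are *isomorphic* if the second is the image of the first under a map that is one-to-one on a member of the first.

### Previous results

Assume CH. Blass [1, Theorem 2.4] showed that any two non-isomorphic selective ultrafilters are $\min(u)$ and $\max(u)$ for some stable ordered-union ultrafilter $u$. Blass and Hindman [4, Theorem 4] constructed a union ultrafilter that is not ordered. Blass asked whether an unordered union ultrafilter can have selective min and max projections. Krautzberger [8, Theorem 4.1 and Corollary 4.2] showed that it can. His example is stable, has any prescribed pair of non-isomorphic selective projections, and is not additively isomorphic to an ordered-union ultrafilter. I know of no other proof of this result.

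We prove it in the following form.

**Theorem.** *Assume CH, and let $p,q$ be non-isomorphic selective ultrafilters. There is a family $S$ such that*

$$\min[S]\in p,\qquad \max[S]\in q,\qquad\text{and infinitely many pairs of members of $S$ mesh.}\tag{$*$}$$

*For every such $S$ there is a stable union ultrafilter $u$ with the following properties.*

- **(a)** *$\min(u)=p$ and $\max(u)=q$.*
- **(b)** *$FU(S)\in u$, but $FU(R)\notin u$ for every ordered family $R\subseteq FU(S)$.*
- **(c)** *$u$ is not additively isomorphic to an ordered-union ultrafilter.*

It is classical that such $p,q$ exist under CH: there are $2^{\mathfrak c}$ selective ultrafilters on $\omega$, and each isomorphism class has size $\mathfrak c$ (see [5]).

### What is new

The main contribution is the proof, which simplifies that of [8] in three ways.

1. **Meshing.** The proof in [8] maintains arbitrarily large complete "meshing graphs". It uses the Folkman–Rado–Sanders theorem to prove that this property is partition regular, and then builds a semigroup of ultrafilters from it. We maintain only pairs, and obtain them from a minimal idempotent (Lemma 1). No finite Ramsey theorem is needed.

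2. **The projections.** The proof in [8] codes candidate sequences by an analytic set. It then applies Blass's homogeneity theorem for analytic partitions and two selective ultrafilters [2, Theorem 7], together with a lemma on alternating sequences. We choose one pair for each prospective minimum or maximum, and discard conflicting choices by an elementary observation about locally finite graphs (Lemma 2).

3. **Additive isomorphisms.** In [8], part (c) rests on the theorem that stable union ultrafilters have a Ramsey property for pairs. We use one parity colouring (Lemma 4).

The statement is also sharper. The starting family in [8] contains arbitrarily large sets of pairwise meshing members. Our weaker condition $(*)$ is necessary as well as sufficient (Section 6).

The CH recursion and the min and max ideals are used as in [8], and our "linked pairs" are the edges of Krautzberger's meshing graphs. Lemma 1 adapts the minimal-idempotent method used for the van der Waerden and Hales–Jewett theorems [3, 6]. Lemma 2 is a form of the standard fact that non-isomorphic selective ultrafilters are not nearly coherent. Lemma 3 includes the Galvin–Glazer argument. All of these are proved below.

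## 2. Conventions

Put $\mathbb F_n=\{x\in\mathbb F:\min x>n\}$. For a family $T$, the set $T\cap\mathbb F_n$ is cofinite in $T$, and $FU(T\cap\mathbb F_n)=FU(T)\cap\mathbb F_n$. Thus $T\sqsubseteq^*T'$ if and only if $FU(T)\cap\mathbb F_n\subseteq FU(T')$ for some $n$. In particular, $\sqsubseteq^*$ is transitive.

We use the following textbook facts [7, Chapters 2–4]. For a semigroup $G$, the compact Hausdorff space $\beta G$ of ultrafilters on $G$ is a semigroup under

$$Y\in fg\iff \{x:\{y:xy\in Y\}\in g\}\in f.$$

For fixed $g$, the map $f\mapsto fg$ is continuous. Maps between sets extend continuously to their spaces of ultrafilters, and homomorphisms extend to homomorphisms. The *Ellis–Numakura lemma* says that every nonempty closed subsemigroup of $\beta G$ contains an idempotent.

Our semigroups are $\mathbb F$ under union and $\mathbb F^2$ under coordinatewise union. We use three homomorphisms $\mathbb F^2\to\mathbb F$:

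$$\pi_1(x,y)=x,\qquad \pi_2(x,y)=y,\qquad \pi_3(x,y)=x\cup y.$$

Fix $p,q$ as in the Theorem. To find a family satisfying $(*)$, choose $r\in\{0,1,2\}$ such that the residue class of $r+2$ modulo $3$ is not in $p$ and that of $r$ is not in $q$. Each requirement excludes only one value of $r$. Then

$$\bigl\{\{m,m+2\},\ \{m+1\}\ :\ m\in\omega,\ m\equiv r \pmod 3\bigr\}\tag{1}$$

satisfies $(*)$.

From now on, fix any $S$ satisfying $(*)$. Call $(x,y)\in\mathbb F^2$ *linked* if $x\cap y=\emptyset$ and there are meshing $s,s'\in S$ with $s\subseteq x$ and $s'\subseteq y$. A subset of $\mathbb F$ *contains a linked pair* if it contains both coordinates of one.

Call a family $T$ *good* if $\min[T]\in p$, $\max[T]\in q$, and every $T\cap\mathbb F_n$ contains a linked pair. The family $S$ is good, because each of its members meshes with only finitely many others.

## 3. Two lemmas

**Lemma 1.** *Let $B_0\supseteq B_1\supseteq\cdots$ be sets closed under unions, with $B_n\subseteq\mathbb F_n$. Suppose that each $B_n$ contains a linked pair and satisfies $\min[B_n]\in p$ and $\max[B_n]\in q$. Then there are*

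- *an idempotent $e\in\beta\mathbb F$ containing every $B_n$, with $\min(e)=p$ and $\max(e)=q$, and*
- *an ultrafilter $v$ on $\mathbb F^2$ containing the set of linked pairs, with $\pi_1(v)=\pi_2(v)=\pi_3(v)=e$.*

*Proof.* The ultrafilters containing every $B_n$ form a closed subsemigroup $\Sigma$ of $\beta\mathbb F$. For $g\in\Sigma$ and any fixed $x$, we have $x<y$ for $g$-almost all $y$. Hence

$$\min(fg)=\min(f),\qquad \max(fg)=\max(g)\qquad(f,g\in\Sigma).\tag{2}$$

The sets $B_n\cap\min^{-1}[P]$, for $n<\omega$ and $P\in p$, have the finite intersection property. So some $a\in\Sigma$ has $\min(a)=p$. Likewise some $b\in\Sigma$ has $\max(b)=q$.

By compactness and Zorn's lemma, the closed left ideal $\Sigma b$ contains a minimal nonempty closed left ideal $L$ of $\Sigma$. By (2), the set $\{f\in L:\min(f)=p\}$ is a closed subsemigroup containing $aL$. Let $e$ be an idempotent in it. Since $e\in\Sigma b$, we also have $\max(e)=q$. Moreover,

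$$ef=e\quad\text{for every idempotent }f\in L.\tag{3}$$

Indeed, $\Sigma f=L$ by minimality, so $e=gf$ for some $g$, and $ef=gff=e$.

Let $\Pi$ be the closed set of ultrafilters on $\mathbb F^2$ that contain $\{(x,y)\in B_n^2:x\cap y=\emptyset\}$ for every $n$. Each $\pi_i$ maps $\Pi$ into $\Sigma$. Let $J$ consist of the members of $\Pi$ that contain the set of linked pairs. It is closed, and it is nonempty because every $B_n$ contains a linked pair.

Suppose that $(x,y)$ and $(x',y')$ are pairs of disjoint members of $B_n$, with $x\cup y<x'\cup y'$. Then $(x\cup x',y\cup y')$ is again a pair of disjoint members of $B_n$, and it is linked if either original pair is. Therefore $\Pi$ is a semigroup and $J$ is a two-sided ideal of $\Pi$.

Let $w=e\otimes e$, that is,

$$D\in w\iff\{x:\{y:(x,y)\in D\}\in e\}\in e.$$

Then $w\in\Pi$, $\pi_1(w)=\pi_2(w)=e$, and $\pi_3(w)=ee=e$. The set $Jw\subseteq J$ is a closed left ideal of $\Pi$, so it contains an idempotent $j$. Each $\pi_i(j)$ is an idempotent in $\Sigma e\subseteq L$. Put $v=wj\in J$. By (3), $\pi_i(v)=e\,\pi_i(j)=e$ for $i=1,2,3$. ∎

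**Lemma 2.** *Every locally finite graph on $\omega$ has an independent set that belongs to both $p$ and $q$.*

*Proof.* Cut $\omega$ into consecutive nonempty finite intervals $I_0,I_1,\dots$, taking $I_{k+1}$ so long that all neighbours of points of $I_k$ lie in $I_0\cup\dots\cup I_{k+1}$. Let $h$ have value $k$ on $I_k$. The values of $h$ at adjacent vertices differ by at most $1$.

Since $h$ is finite-to-one, selectivity gives $P\in p$ and $Q\in q$ on each of which $h$ is one-to-one and of constant parity. Both sets are independent. For $d\in\{-1,0,1\}$, the ultrafilters $(h+d)(p)$ and $h(q)$ on $\mathbb Z$ are isomorphic to $p$ and $q$ respectively, so they are distinct. We can therefore shrink $P\in p$ and $Q\in q$ so that $(h[P]+d)\cap h[Q]=\emptyset$ for all three values of $d$. Now $P\cup Q$ is independent. ∎

## 4. The construction

**Lemma 3.** *Let $T_0,T_1,\dots$ be good families with $T_{n+1}\sqsubseteq^*T_n$, and let $X\subseteq\mathbb F$. There is a good family $T$ such that $T\sqsubseteq^*T_n$ for all $n$ and $FU(T)$ is contained in $X$ or disjoint from $X$.*

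*Proof.* The set $B_n=\mathbb F_n\cap FU(T_0)\cap\dots\cap FU(T_n)$ is closed under unions and contains all but finitely many members of $T_n$. So Lemma 1 applies and gives $e$ and $v$. Replacing $X$ by its complement if necessary, assume $X\in e$.

*Step 1: the Galvin–Glazer sets.* For $Y\subseteq\mathbb F$, write $Y_x=\{y:x\cup y\in Y\}$ and $Y^\star=\{x\in Y:Y_x\in e\}$. Since $ee=e$, we have $Y^\star\in e$ whenever $Y\in e$. Put $A=X^\star$. Then $A\in e$, and $A_x=(X_x)^\star\in e$ for every $x\in A$. Consequently

$$C_n=B_n\cap A\cap\bigcap\{A_x:x\in A,\ \max x\le n\}\in e,$$

and hence

$$D_n=\{(x,y):(x,y)\text{ is linked and }x,\ y,\ x\cup y\in C_n\}\in v.$$

Both sequences of sets are decreasing.

*Step 2: one pair for each minimum or maximum.* Since $\min(\pi_1(v))=p$, the sets $P_n=\{\min x:(x,y)\in D_n\}$ belong to $p$. They decrease and have empty intersection. For $m\in P_0$, let $\nu(m)$ be the largest $n$ with $m\in P_n$. The function $\nu$ is not constant on any member of $p$, so it is one-to-one on some $P\in p$ with $P\subseteq P_0$. For $m\in P$, choose $(x_m,y_m)\in D_{\nu(m)}$ with $\min x_m=m$.

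The same argument with $\max$ gives $Q\in q$ and pairs $(x_m,y_m)$, for $m\in Q$, with $\max x_m=m$. As $p\ne q$, we may take $P$ and $Q$ disjoint. All the chosen pairs lie in $D_0$, and

$$\text{each $D_n$ contains $(x_m,y_m)$ for all but finitely many $m\in P\cup Q$.}\tag{4}$$

*Step 3: discarding conflicts.* For $k\in P\cup Q$, put $n(k)=\max(x_k\cup y_k)$. Join $k<m$ in $P\cup Q$ by an edge if $(x_m,y_m)\notin D_{n(k)}$. By (4), this graph is locally finite. Lemma 2 gives $M\subseteq P\cup Q$, belonging to both $p$ and $q$, such that

$$x_m,\ y_m,\ x_m\cup y_m\in C_{n(k)}\qquad\text{whenever $k<m$ are in $M$.}\tag{5}$$

Let $T=\{x_m,y_m:m\in M\}$. By (5), $x_k\cup y_k<x_m\cup y_m$ for $k<m$ in $M$. Also $x_m\cap y_m=\emptyset$, so $T$ is a family. We have $\min[T]\supseteq M\cap P\in p$ and $\max[T]\supseteq M\cap Q\in q$. By (4), for each $n$, all but finitely many of the linked pairs $(x_m,y_m)$ have both coordinates in $B_n$. Thus $T$ is good and $T\sqsubseteq^*T_n$ for all $n$.

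Finally, each member of $FU(T)$ has the form $z_1\cup\dots\cup z_l$, where $m_1<\dots<m_l$ are in $M$ and $z_i\in\{x_{m_i},y_{m_i},x_{m_i}\cup y_{m_i}\}$. We have $z_1\in C_0\subseteq A$. If $i<l$ and $z=z_1\cup\dots\cup z_i\in A$, then $\max z\le n(m_i)$, so (5) gives $z_{i+1}\in C_{n(m_i)}\subseteq A_z$. That is, $z\cup z_{i+1}\in A$. By induction, $FU(T)\subseteq A\subseteq X$. ∎

**Proof of the Theorem, except for (c).** By CH, list the subsets of $\mathbb F$ as $X_\alpha$, $0<\alpha<\omega_1$. Starting from $T_0=S$, we choose good families $T_\alpha$ such that

- $T_\alpha\sqsubseteq^*T_\xi$ for all $\xi<\alpha$, and
- for $\alpha>0$, the set $FU(T_\alpha)$ is contained in $X_\alpha$ or disjoint from it.

At stage $\alpha>0$, apply Lemma 3 to $X_\alpha$ and $(T_{\alpha_n})_{n<\omega}$, where $(\alpha_n)$ is a nondecreasing cofinal sequence in $\alpha$ (constant if $\alpha$ is a successor).

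The sets $FU(T_\alpha\cap\mathbb F_n)$ form a filter base. The filter $u$ that they generate decides every $X_\alpha$, so it is a union ultrafilter. It contains $FU(S)$. If $FU(R)\in u$, then $T_\alpha\sqsubseteq^*R$ for all sufficiently large $\alpha<\omega_1$. Countably many countable ordinals are bounded in $\omega_1$, so $u$ is stable.

Since the $T_\alpha$ are good, every $Y\in u$ has $\min[Y]\in p$ and $\max[Y]\in q$. This proves (a).

For the same reason, every $Y\in u$ contains a linked pair. Suppose that $R\subseteq FU(S)$ is a family with $FU(R)\in u$. Take a linked pair $x,y\in FU(R)$, witnessed by meshing members $s\subseteq x$ and $s'\subseteq y$ of $S$. A member of $R$ that meets a member of $S$ includes it. So there are $t,t'\in R$ with $s\subseteq t\subseteq x$ and $s'\subseteq t'\subseteq y$. Then $t$ and $t'$ are disjoint and mesh, and $R$ is not ordered. This proves (b). ∎

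## 5. Additive isomorphisms

By (b), $u$ is not an ordered-union ultrafilter. Part (c) therefore follows from the next lemma, which needs neither CH nor stability. Counting gaps modulo $2$ is a familiar device in this subject; compare the proof of [8, Theorem 3.2].

**Lemma 4.** *An ultrafilter on $\mathbb F$ that is additively isomorphic to an ordered-union ultrafilter is itself an ordered-union ultrafilter.*

*Proof.* Let $\varphi:FU(U)\to FU(V)$ be induced by a bijection of families, and let $u'\ni FU(U)$ be an ordered-union ultrafilter. Only finitely many sets have a given maximum, and $\min\varphi(y)\to\infty$ as $\min y\to\infty$. So there is $\gamma:\omega\to\omega$ such that, for $x,y\in FU(U)$,

$$\min y>\gamma(\max x)\ \Longrightarrow\ \varphi(x)<\varphi(y).$$

Let $c(x)$ count the pairs $i<j$ of consecutive elements of $x$ with $j\le\gamma(i)$. For $x<y$,

$$c(x\cup y)-c(x)-c(y)=\begin{cases}0&\text{if }\min y>\gamma(\max x),\\ 1&\text{otherwise.}\end{cases}\tag{6}$$

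Given $Y\in\varphi(u')$, choose an ordered family $R$ such that $FU(R)\in u'$, $FU(R)\subseteq\varphi^{-1}[Y]$, and $c$ has constant parity on $FU(R)$. Then (6) has the same value for all $x<y$ in $R$. That value is $0$, since $y$ can be taken arbitrarily far beyond $x$. Hence $\varphi[R]$ is ordered, and $FU(\varphi[R])=\varphi[FU(R)]$ is a member of $\varphi(u')$ contained in $Y$. ∎

This completes the proof of the Theorem.

## 6. The condition on $S$ is exact

Suppose that an ultrafilter $u$ and a family $S$ satisfy (a) and (b). Then $\min[S]=\min[FU(S)]\in p$, and likewise $\max[S]\in q$. If only finitely many pairs in $S$ meshed, some $S\cap\mathbb F_n$ would be ordered. But $\mathbb F_n\in u$ because $p$ is nonprincipal, so $FU(S\cap\mathbb F_n)\in u$, contradicting (b). Thus $(*)$ is necessary.

In the family (1), each member meshes with exactly one other. The informal discussion opening [8, Section 4] suggests that parity rules out such a family. The Theorem shows that it does not. On a suitable member of $u$, parity forces the number of meshing pairs split between two disjoint sets to be even, but that number need not be zero.
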